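\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\Prim{\operatorname{Prim}}
\newcommand\rk{\operatorname{rk}}
\newcommand\pto{\rightsquigarrow}
\newcommand\Sig{\mathbf{\Sigma}^1_2}
\newcommand\Pii{\mathbf{\Pi}^1_2}

\title{The Inverse Problem for Spectra of Type I C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectrum of a separable type I C$^*$-algebra is second countable, locally compact, and almost Hausdorff. We show that these conditions do not characterise such spectra, and that no Borel, analytic, coanalytic, or even $\Pii$ condition does. The class of type I spectra is $\Sig$-hard, already among one-dimensional $T_1$ primitive ideal spaces of separable nuclear C$^*$-algebras. For spaces made of finitely many cells of dimension at most two, recognising type I spectra is at least as hard as Hilbert's tenth problem over $\QQ$. The proofs rest on the jumps of lower semicontinuous rank functions and on their generic continuity.
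\end{abstract}

\section*{Introduction}

Much of the structure of a type I C$^*$-algebra is read from its spectrum, and so one would like to know which topological spaces occur as spectra. Three necessary conditions are classical. The spectrum of a separable type I algebra is second countable, locally compact, and \emph{almost Hausdorff}, meaning that every nonempty closed subset has a nonempty relatively open Hausdorff subset (see \cite{BP,Dixmier}).

For several neighbouring classes of separable algebras this inverse problem has a satisfactory answer. Continuous trace algebras give the second countable locally compact Hausdorff spaces, and algebras satisfying Fell's condition give the locally Hausdorff ones \cite{CHR}. The primitive ideal spaces of AF algebras were determined by Bratteli and Elliott \cite{Bratteli,BE}. Those of nuclear algebras were characterised by Harnisch and Kirchberg \cite{HK}, building on work of Kirchberg and R\o rdam, who record the inverse problem for separable algebras in \cite[Question 1.1]{KR}. For type I algebras we know of no earlier characterisation, and of no earlier example showing that the three classical conditions are insufficient.

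The first aim of this paper is to show that the type I problem is partly arithmetical. To each integer polynomial we attach a compact $T_1$ space, made of finitely many points, intervals, and rectangles, which is a type I spectrum exactly when the polynomial has a rational zero. All these spaces satisfy the classical conditions and are primitive ideal spaces of separable nuclear algebras.

The second and principal aim is to settle the characterisation problem in the negative, in the sense of descriptive set theory. We prove that membership in any $\Sig$ set reduces to the question of whether a space is a type I spectrum. This rules out every criterion that is Borel, analytic, or coanalytic, and every Boolean combination of such criteria.

Our use of generic continuity follows the study of weakly continuous Hilbert bundles by Argerami, Farenick, and Massey \cite[Lemma 2.2 and Proposition 4.4]{AFM}. They carry a finite orthonormal set from one fibre to the nearby fibres, deduce that the length of a weakly continuous field is lower semicontinuous, and conclude that the field behaves continuously off a meagre set. We prove a similar statement for ranks of operator fields, but we also keep account of the jumps on the exceptional set. The jumps are given by positive integers, and this produces the arithmetic. They must disappear somewhere in every locally closed Cantor set, and this produces a well-foundedness condition. Together the two effects account for the two quantifiers of a $\Sig$ statement.

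After the preliminaries, Section \ref{s:rank} establishes these properties of rank functions. Section \ref{s:conf} attaches a space to a combinatorial configuration and, when the apex is finite, determines exactly when that space is a type I spectrum. Section \ref{s:dioph} encodes polynomial equations by configurations. The hardness theorem is proved in Section \ref{s:complex}.

\section{Preliminaries}\label{s:prelim}

Compact spaces need not be Hausdorff, homomorphisms preserve adjoints, and $\NN=\{0,1,2,\dots\}$. If $A$ is a C$^*$-algebra and $x\in\Prim A$, then $a(x)$ denotes the image of $a\in A$ in $A(x)=A/x$.

We use the following facts from \cite[Chapters 3 and 4]{Dixmier}. The function $x\mapsto\|a(x)\|$ is lower semicontinuous, and $\{x:\|a(x)\|\ge\varepsilon\}$ is compact for $\varepsilon>0$. The \emph{cozero sets} $\{x:a(x)\ne0\}$ form a base for the topology. Open sets $G$ correspond to ideals $A_G$, with $A_{G\cup G'}=A_G+A_{G'}$. Closed sets correspond to quotients, and locally closed sets to subquotients. The space $\Prim A$ is $T_1$ if and only if every $A(x)$ is simple, and in that case $A$ maps onto $\bigoplus_{z\in Z}A(z)$ for every finite set $Z$.

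If $B$ is of type I, then its spectrum $\hat B$ is identified with $\Prim B$. If moreover $\hat B$ is $T_1$, then $B$ is \emph{liminal}: each $B(x)$ is the algebra $K(H_x)$ of compact operators on a Hilbert space. A \emph{type I spectrum} is a space homeomorphic to $\hat B$ for some type I algebra $B$, separable or not. All the algebras that we construct are separable, so our results hold equally if separability is added to this definition.

\begin{definition}
A sequence $(x_n)$ in a $T_1$ space \emph{converges properly} to a nonempty finite set $Z$, written $x_n\pto Z$, if every point of $Z$ is a limit of the sequence and no other point is a cluster point. A map $\gamma$ from an interval into the space is a \emph{proper path} if $\gamma(t_n)\pto\{\gamma(t)\}$ whenever $t_n\to t$ in the interval.
\end{definition}

The next lemma goes back to Fell \cite{Fell61}. It lets us verify proper convergence in one algebra and use it in any other algebra with the same primitive ideal space.

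\begin{lemma}\label{l:fell}
If $\Prim A$ is $T_1$, then $x_n\pto Z$ if and only if $\|a(x_n)\|\to\max_{z\in Z}\|a(z)\|$ for every $a\in A$.
\end{lemma}

\begin{proof}
Suppose that $x_n\pto Z$. Lower semicontinuity gives $\liminf\|a(x_n)\|\ge\max_Z\|a(z)\|$. If $c>\max_Z\|a(z)\|$, then the compact set $\{x:\|a(x)\|\ge c\}$ contains no cluster point of the sequence, and so contains $x_n$ for only finitely many $n$.

Conversely, assume that the norms converge as stated. Every cozero set that meets $Z$ then contains $x_n$ for large $n$, so each point of $Z$ is a limit. If $y\notin Z$, choose $a$ vanishing on $Z$ with $\|a(y)\|>1$. The neighbourhood $\{x:\|a(x)\|>1\}$ of $y$ shows that $y$ is not a cluster point.
\end{proof}

Our reference for descriptive set theory is \cite{Kechris}. A set is $\Sig$ if it is a projection of a coanalytic set, and is $\Pii$ if its complement is $\Sig$. Boolean combinations of analytic sets belong to both classes, and some $\Sig$ subset of $2^\NN$ is not $\Pii$. For each $\Sig$ set $M\subset2^\NN$ there is a tree $T$ on $2\times2\times\NN$ such that
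\begin{equation}\label{e:normal}
\alpha\in M\iff T(\alpha,\beta)\text{ has no infinite branch for some }\beta\in2^\NN .
\end{equation}
Here $T(\alpha,\beta)$ is the tree of all $s\in\NN^{<\NN}$ with $(\alpha|n,\beta|n,s)\in T$, where $n$ is the length of $s$.

\section{Rank Functions on Liminal C$^*$-algebras}\label{s:rank}

In this section $B$ is liminal. For self-adjoint $b\in B$, let $\rk b(x)$ be the number of eigenvalues of $b(x)$ greater than $1/2$, counted with multiplicity. We call $b$ \emph{regular} at $x$ if $\|b(x)-b(x)^2\|<1/4$. By Lemma \ref{l:fell}, if $b$ is regular on $Z$ and $x_n\pto Z$, then $b$ is regular at $x_n$ for large $n$.

A \emph{test family} is a finite family $(b_j)$ of self-adjoint elements. It is regular where all its members are, and its \emph{rank vector} is $w(x)=(\rk b_j(x))_j$. A \emph{frame} at a finite set $Z$ is a test family $(b_z)_{z\in Z}$ in which $b_z(z)$ is a rank-one projection and $b_z$ vanishes on $Z\setminus\{z\}$. Frames always exist, and their rank vectors satisfy $w(z)=\delta_z$ for $z\in Z$. We write $v\sim v'$ when $v$ is a positive rational multiple of $v'$.

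The first lemma is a form of the multiplicity formula for limits of traces (see \cite{ASS}). It assumes no bound on the multiplicities.

\begin{lemma}\label{l:mult}
Suppose that $x_n\pto Z$ in $\hat B$. There are positive integers $m_n(z)$, $z\in Z$, such that for every self-adjoint $b$ that is regular on $Z$,
\[
\rk b(x_n)=\sum_{z\in Z}m_n(z)\,\rk b(z)\qquad\text{for all large }n .
\]
\end{lemma}

\begin{proof}
Let $Q=\prod_nK(H_{x_n})/\bigoplus_nK(H_{x_n})$. By Lemma \ref{l:fell}, the map $b\mapsto(b(x_n))_n$ induces an embedding $\theta:\bigoplus_{z\in Z}K(H_z)\to Q$. Every projection in $Q$ lifts to a sequence of finite-rank projections. Up to finitely many terms, the sequence of ranks is independent of the lift, additive on orthogonal projections, and invariant under Murray--von Neumann equivalence. Let $(m_n(z))_n$ be the rank sequence of $\theta(p_z)$, where $p_z\in K(H_z)$ is a rank-one projection.

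Let $b$ be regular on $Z$, and let $p$ be the spectral projection of $(b(z))_{z\in Z}$ for $(1/2,\infty)$. There is $c<1/4$ with $\|b(x_n)-b(x_n)^2\|\le c$ for large $n$, so the spectra of these $b(x_n)$ avoid a fixed neighbourhood of $1/2$. Their spectral projections for $(1/2,\infty)$ therefore lift $\theta(p)$. Now $p$ is an orthogonal sum of rank-one projections, of which $\rk b(z)$ are equivalent to $p_z$. This gives the formula.

Finally, let $(b_z)$ be a frame at $Z$. Then $\|b_z(x_n)\|\to1$ and $\|b_z(x_n)-b_z(x_n)^2\|\to0$, so $m_n(z)=\rk b_z(x_n)\ge1$ for large $n$. The finitely many remaining terms may be replaced by $1$.
\end{proof}

We call the $m_n(z)$ the \emph{multiplicities} of the sequence. When $Z$ is a single point, the lemma says that ranks are lower semicontinuous and that they all jump by the same factor. Each half of this statement has a consequence.

\begin{lemma}\label{l:path}
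If a test family is regular at every point of a proper path $\gamma$, then $w(\gamma(t))\sim w(\gamma(t'))$ for all $t,t'$.
\end{lemma}

\begin{proof}
If $t_n\to t$, then $w(\gamma(t_n))\sim w(\gamma(t))$ for large $n$, by Lemma \ref{l:mult}. Thus the equivalence class of $w(\gamma(t))$ is a locally constant function on an interval.
\end{proof}

The second consequence is our counterpart of the generic continuity in \cite{AFM}. It can also be deduced from the classical existence of continuous trace ideals.

\begin{proposition}\label{p:generic}
Let $K\subset\hat B$ be nonempty, locally closed, compact, and metrisable. There is a nonempty relatively open set $W\subset K$ with the following property: if $x_n\in K$, $x_n\pto Z$ in $\hat B$, and $x\in Z\cap W$, then $m_n(x)=1$ for large $n$.
\end{proposition}

\begin{proof}
Write $K=G\cap\overline K$ with $G$ open. Choose a self-adjoint $b\in B_G$ whose value at some point of $K$ is a rank-one projection. In the spectrum $K$ of the corresponding subquotient, every convergent sequence converges properly. Applying Lemmas \ref{l:fell} and \ref{l:mult} to this subquotient, we find a nonempty relatively open set $W_0\subset K$ on which $b$ is regular and $\rk b$ is positive and lower semicontinuous.

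The relatively closed sets $\{\rk b\le k\}$ cover the Baire space $W_0$, so $\rk b$ is bounded on a nonempty open subset $W_1$ of $W_0$. Let $W\subset W_1$ be the set where it attains its maximum over $W_1$. This set is open in $K$, by lower semicontinuity.

Let $x_n$, $Z$, and $x$ be as in the statement. Since $K$ is Hausdorff, $Z\setminus\{x\}$ lies in $\overline K\setminus K$, where $b$ vanishes. Hence $\rk b(x)=\rk b(x_n)=m_n(x)\rk b(x)$ for large $n$.
\end{proof}

\section{The Space of a Configuration}\label{s:conf}

\begin{definition}
A \emph{configuration} $\mathcal C$ consists of a $T_1$ space $L$, called the \emph{apex}, a countable set of \emph{rays}, and a countable set of \emph{sheets}, with the following data.
\begin{enumerate}
\item Each ray $e$ has a nonempty finite \emph{support} $L_e\subset L$.
\item Each sheet $\sigma$ has two \emph{sides} $\partial_0\sigma$ and $\partial_1\sigma$. These are nonempty finite sets of rays with $\bigcup_{e\in\partial_0\sigma}L_e=\bigcup_{e\in\partial_1\sigma}L_e$. This union is the support $L_\sigma$.
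\end{enumerate}
A \emph{realisation} of $\mathcal C$ assigns to each ray a function $v_e:L\to\QQ_{\ge0}$, nonzero exactly on $L_e$, so that for each sheet $\sigma$ there are positive rationals $p_e,q_e$, depending on $\sigma$, with
\begin{equation}\label{e:real}
\sum_{e\in\partial_0\sigma}p_ev_e=\sum_{e\in\partial_1\sigma}q_ev_e .
\end{equation}
\end{definition}

Rays and sheets are called \emph{cells}. Choose numbers $\rho_c\in(0,1]$, one for each cell, so that $\rho_\sigma<\rho_e$ whenever $e$ belongs to a side of $\sigma$, and so that only finitely many $\rho_c$ exceed any given $\varepsilon>0$. Let $R$ be either $(0,1]$ or $\{1/n:n\ge1\}$, and put $R_\sigma=R\cap(0,\rho_\sigma]$. The set $X=X(\mathcal C)$ is the disjoint union of $L$ and the sets
\[
X_e=\{e\}\times(0,\rho_e],\qquad X_\sigma=\{\sigma\}\times R_\sigma\times(0,1).
\]
The \emph{height} $h$ of a point $(e,r)$ or $(\sigma,r,t)$ is $r$. The point $(e,\rho_e)$ is the \emph{tip} of $e$, and the paths $t\mapsto(\sigma,r,t)$ are the \emph{rungs} of $\sigma$. A set $G\subset X$ is declared open when:
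\begin{enumerate}
\item[(O1)] each $G\cap X_c$ is open in the usual topology of $X_c$;
\item[(O2)] if $(e,r)\in G$, $e\in\partial_i\sigma$, and $r\in R_\sigma$, then $G$ contains every $(\sigma,r',t)\in X_\sigma$ with $(r',t)$ sufficiently close to $(r,i)$;
\item[(O3)] if $l\in G\cap L$, then for some open neighbourhood $V$ of $l$ in $L$ and some $\varepsilon>0$, $G$ contains
\[
N(V,\varepsilon)=V\cup\bigcup_{c:\,L_c\cap V\ne\emptyset}\{x\in X_c:h(x)<\varepsilon\}.
\]
\end{enumerate}
Thus a ray runs down to all the points of its support at once, and each end of a rung runs to all the rays of one side.

For a finite apex the inverse problem has an exact answer.

\begin{theorem}\label{t:conf}
If $L$ is finite, then $X(\mathcal C)$ is a compact, almost Hausdorff $T_1$ space, and it is the primitive ideal space of a separable unital nuclear C$^*$-algebra. The following are equivalent:
\begin{enumerate}
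\item[{\rm(i)}] $X(\mathcal C)$ is a type I spectrum;
\item[{\rm(ii)}] $X(\mathcal C)$ is the spectrum of a separable unital C$^*$-algebra whose irreducible representations are finite-dimensional;
\item[{\rm(iii)}] $\mathcal C$ has a realisation.
\end{enumerate}
If there are finitely many cells, the algebra in {\rm(ii)} can be taken subhomogeneous.
\end{theorem}

We prepare the proof in greater generality, because Section \ref{s:complex} needs an infinite apex. Assume that $L=\Prim D$, where $D$ is separable and nuclear, and that $D_c=\bigoplus_{l\in L_c}D(l)$ is finite-dimensional for every cell $c$.

A \emph{diagram} over $D$ consists of simple, separable, unital, nuclear C$^*$-algebras $B_c$ and unital embeddings
\[
\phi_c:D_c\to B_c,\qquad\psi_{\sigma,i}:\bigoplus_{e\in\partial_i\sigma}B_e\to B_\sigma\quad(i=0,1),
\]
such that $\psi_{\sigma,i}\big((\phi_e(\lambda))_e\big)=\phi_\sigma(\lambda)$ for $\lambda\in D$. Here and below, $\phi_c$ is also regarded as a map on $D$.

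\begin{lemma}\label{l:diagram}
Suppose that unital embeddings $\phi_e:D_e\to B_e$ into matrix algebras are given for all rays. They extend to a diagram in which every $B_\sigma$ is the Cuntz algebra $\mathcal O_2$. If their multiplicity vectors form a realisation, they also extend to a diagram of matrix algebras.
\end{lemma}

\begin{proof}
Any unital embeddings $\psi_{\sigma,0},\psi_{\sigma,1}$ into an algebra $B_\sigma$ induce two unital embeddings of $D_\sigma$. It suffices to make these unitarily equivalent, for we may then conjugate $\psi_{\sigma,1}$ to make them equal.

All nonzero projections in $\mathcal O_2$ are equivalent \cite{Cuntz}. Hence every finite-dimensional C$^*$-algebra embeds unitally in $\mathcal O_2$, uniquely up to unitary equivalence. This proves the first assertion.

For the second, clear denominators in \eqref{e:real}, and let $\psi_{\sigma,0}$ and $\psi_{\sigma,1}$ be the representations with multiplicities $p_e$ and $q_e$. By \eqref{e:real}, the two induced representations of $D_\sigma$ have the same multiplicities. So they have the same dimension and are unitarily equivalent.
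\end{proof}

The algebra of a diagram is built in the manner of the noncommutative CW complexes of \cite{ELP}. Let $A$ consist of the pairs $(\lambda,a)$, where $\lambda\in D$ and $a$ is a bounded field on $X\setminus L$ with values in $B_c$ on $X_c$, such that:
\begin{enumerate}
\item[(A1)] $a$ is norm continuous on each $X_c$;
\item[(A2)] $a|_{X_\sigma}$ extends continuously to $R_\sigma\times[0,1]$, with value $a_{\sigma,i}(r):=\psi_{\sigma,i}\big((a(e,r))_e\big)$ at $(r,i)$;
\item[(A3)] $\|a(x)-\phi_c(\lambda)\|\to0$ as $h(x)\to0$, uniformly in $c$ and $x\in X_c$.
\end{enumerate}
We put $a(l)=\lambda(l)$ for $l\in L$ and regard $A$ as a C$^*$-algebra of fields on $X$.

\begin{proposition}\label{p:prim}
The algebra $A$ is separable and nuclear, and $x\mapsto\{a:a(x)=0\}$ is a homeomorphism of $X$ onto $\Prim A$. The primitive quotients are the simple algebras $D(l)$ and $B_c$.
\end{proposition}

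\begin{proof}
Given $\lambda$ and a field on the rays satisfying (A1) and (A3), the formula
\begin{equation}\label{e:interp}
a(\sigma,r,t)=(1-t)\,a_{\sigma,0}(r)+t\,a_{\sigma,1}(r)
\end{equation}
extends it to an element of $A$. Let $J_1$ be the ideal of fields vanishing on $L$, and let $J_2$ be the ideal of those vanishing also on the rays. Then
\[
J_2\cong\bigoplus_\sigma C_0(X_\sigma,B_\sigma),\qquad J_1/J_2\cong\bigoplus_eC_0(X_e,B_e),\qquad A/J_1\cong D .
\]
The sums are $c_0$-sums, by (A3) and the choice of the $\rho_c$. The last quotient map is onto because the field equal to $\phi_c(\lambda)$ on each $X_c$ belongs to $A$. This proves everything except that the bijection $X\to\Prim A$ is a homeomorphism.

A cozero set satisfies (O1) by (A1). It satisfies (O2) by (A2) and the injectivity of $\psi_{\sigma,i}$. If $\|\lambda(l)\|>\eta>0$, let $V=\{l':\|\lambda(l')\|>\eta\}$. Then $\|\phi_c(\lambda)\|>\eta$ whenever $L_c$ meets $V$, and (A3) gives (O3). Thus cozero sets are open.

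Conversely, let $G$ be open and $x\in G$. We need $a\in A$ that vanishes off $G$ but not at $x$. If $x$ lies in a sheet, there is such an element in $J_2$. If $x\in L$, choose $N(V,\varepsilon)\subset G$ as in (O3), and $\lambda\in D_V$ with $\lambda(x)\ne0$. Then take $a=(1-h/\varepsilon)_+\,\phi_c(\lambda)$ on each $X_c$.

Finally, let $x=(e,r)$. Only finitely many sheets reach height $r/2$, and each $R_\sigma$ is closed in $(0,1]$. So there are a compact neighbourhood $I$ of $r$ in $(0,\rho_e]$ and $0<\delta<1/2$ such that $G$ contains $\{e\}\times I$, and contains every $(\sigma,r',t)$ with $e\in\partial_i\sigma$, $r'\in I\cap R_\sigma$, and $|t-i|<\delta$. On $X_e$ let $a$ be a continuous scalar function supported in $\{e\}\times I$ and nonzero at $x$. Let $a$ vanish on $L$ and on the other rays, and put
\[
a(\sigma,r',t)=\sum_{i=0,1}(1-|t-i|/\delta)_+\,a_{\sigma,i}(r').\qedhere
\]
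\end{proof}

Diagrams exist by Lemma \ref{l:diagram}, so $X$ is $T_1$. Lemma \ref{l:fell} and (A1)--(A3) now give three topological properties of $X$:
\begin{enumerate}
\item[(P1)] the maps $r\mapsto(e,r)$ and the rungs are proper paths;
\item[(P2)] if $t_n\to i\in\{0,1\}$, then $(\sigma,r,t_n)\pto\{(e,r):e\in\partial_i\sigma\}$;
\item[(P3)] if $h(x_n)\to0$ and all the $x_n$ lie in cells with the same support $Z$, then $x_n\pto Z$.
\end{enumerate}

\begin{proposition}\label{p:extract}
Let $B$ be liminal. Suppose that a map $X\to\hat B$, suppressed in the notation, is injective on the complement of the tips, and that {\rm(P1)--(P3)} hold in $\hat B$. Then $\mathcal C$ has a realisation $(v_e)$ with the following property: if a frame at $L_e$ is regular on all of $X_e$, then its rank vector at the tip of $e$ is a positive multiple of $v_e$.
\end{proposition}

\begin{proof}
Fix a ray $e$ and a sequence $r_n\to0$. Let $m_n(l)$ be the multiplicities of $(e,r_n)\pto L_e$. By (P3), a frame at $L_e$ is regular at $(e,r)$ for all small $r$. Its rank vector at $(e,r_n)$ is $(m_n(l))_{l\in L_e}$ for large $n$. By Lemma \ref{l:path}, these vectors are eventually positive multiples of one vector $v_e$ with positive rational entries. Extend $v_e$ by zero to $L$.

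If a test family is regular on $L_e$ and on $\{e\}\times(0,r]$, then Lemmas \ref{l:path} and \ref{l:mult} give, for large $n$,
\begin{equation}\label{e:ray}
w(e,r)\sim w(e,r_n)=\sum_{l\in L_e}m_n(l)\,w(l)\sim\sum_{l\in L_e}v_e(l)\,w(l).
\end{equation}
In particular, the assertion about tips holds.

Now fix a sheet $\sigma$ and a frame at $L_\sigma$. By (P3) we can choose $r\in R_\sigma$ so small that the frame is regular on the rung at height $r$, and on $\{e\}\times(0,r]$ for each $e$ in a side of $\sigma$. Then $w(e,r)\sim v_e$ by \eqref{e:ray}. By (P2) and Lemma \ref{l:mult}, for each $i$ there is a point of the rung at which $w$ is a combination of the vectors $w(e,r)$, $e\in\partial_i\sigma$, with positive integer coefficients. The two combinations are proportional by Lemma \ref{l:path}. This is \eqref{e:real}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conf}]
Take $D=\CC^L$, so that the algebra of any diagram is unital. The first sentence follows from Lemma \ref{l:diagram} and Proposition \ref{p:prim}. The space is almost Hausdorff because $J_2$, $J_1/J_2$, and $A/J_1$ have Hausdorff primitive ideal spaces.

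A type I algebra with spectrum $X$ is liminal, so (i) implies (iii) by Proposition \ref{p:extract}. Given (iii), scale each $v_e$ to an integer vector and let $\phi_e$ have these multiplicities. Lemma \ref{l:diagram} gives a diagram of matrix algebras. Its algebra satisfies (ii), and is subhomogeneous if there are finitely many cells. Clearly (ii) implies (i).
\end{proof}

\begin{corollary}\label{c:small}
There is a compact, second countable, locally compact, almost Hausdorff $T_1$ space that is not a type I spectrum, although it is the union of two open sets that are spectra of unital subhomogeneous C$^*$-algebras.
\end{corollary}

\begin{proof}
Let $L=\{1,2\}$. Take rays $e,f$ with supports $\{1,2\}$ and $\{1\}$, and one sheet with sides $\{e\}$ and $\{e,f\}$. In an equation $pv_e=qv_e+q'v_f$, the second coordinate gives $p=q$ and the first then gives $q'=0$. So there is no realisation.

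The open sets $N(\{l\},2)$, $l=1,2$, cover $X$. Each is the space of a configuration with a one-point apex, obtained by retaining the cells whose supports contain $l$. Such a configuration is realised by taking every $v_e$ equal to $1$.
\end{proof}

\section{Spectra and Diophantine Equations}\label{s:dioph}

When $L$ has three points, a realisation is a family of rational points in a triangle subject to betweenness conditions. Such conditions can express addition and multiplication. This idea is von Staudt's, and it underlies the universality results of Mn\"ev \cite{Mnev} and Sturmfels \cite{Sturmfels} for point configurations. Here it yields the following theorem.

\begin{theorem}\label{t:dioph}
From a polynomial $f$ with integer coefficients one can compute a configuration $\mathcal C_f$, with three apex points and finitely many cells, such that $X(\mathcal C_f)$ is a type I spectrum if and only if $f$ has a rational zero. In that case it is the spectrum of a separable unital subhomogeneous C$^*$-algebra.
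\end{theorem}

By a \emph{system} we mean a countable set of equations of the forms $\xi+\eta=\zeta$ and $\xi\eta=\zeta$ in countably many unknowns. A \emph{solution} is a solution in positive rationals.

Any integer polynomial equation in positive unknowns can be replaced by a finite system. First write it as $P=Q$, where $P$ and $Q$ are nonzero polynomials with nonnegative coefficients. Then introduce an unknown $\iota$ with $\iota\iota=\iota$, and an auxiliary unknown for each step in the evaluation of $P$ and $Q$. The equality of the two results $\xi,\zeta$ is expressed by $\xi\iota=\zeta$.

Given a system $\mathcal S$, we define a configuration $\mathcal C(\mathcal S)$ with apex $\{1,2,3\}$. Its rays are named by formal triples, and the support of a ray is the set of positions at which its name is not $0$. The rays are:
\begin{itemize}
\item $\epsilon_1=[1,0,0]$, $\epsilon_2=[0,1,0]$, $\epsilon_3=[0,0,1]$, $[1,0,1]$, and $[0,1,1]$;
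\item $[1,\xi,0]$, $[0,\xi,1]$, $[1,0,\xi]$, $[1,\xi,1]$, and $[1,\xi,\xi]$, for each unknown $\xi$;
\item $[1,\xi\eta,\eta]$, for each equation $\xi\eta=\zeta$.
\end{itemize}
For each row of the following table and each $j=1,2,3$, there is a sheet with sides $\{e\}$ and $\{f_j,\epsilon_j\}$.
\[
\begin{array}{l|c|ccc}
&e&f_1&f_2&f_3\\ \hline
\text{each unknown }\xi&[1,\xi,1]&[0,\xi,1]&[1,0,1]&[1,\xi,0]\\
\text{each unknown }\xi&[1,\xi,\xi]&[0,1,1]&[1,0,\xi]&[1,\xi,0]\\
\text{each equation }\xi\eta=\zeta&[1,\xi\eta,\eta]&[0,\xi,1]&[1,0,\eta]&[1,\zeta,0]
\end{array}
\]
Finally, each equation $\xi+\eta=\zeta$ contributes one sheet, with sides $\{[1,\zeta,1]\}$ and $\{[1,\xi,0],[0,\eta,1]\}$.

\begin{lemma}\label{l:staudt}
Substituting a solution of $\mathcal S$ into the names of the rays gives a realisation of $\mathcal C(\mathcal S)$. Every realisation takes this form after the first two coordinates and the individual vectors are rescaled by positive rationals.
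\end{lemma}

\begin{proof}
A sheet from the table says precisely that replacing the $j$th coordinate of $v_e$ by $0$ gives a positive multiple of $v_{f_j}$. The first assertion follows by inspection.

Given a realisation, rescale the first two coordinates so that $v_{[1,0,1]}\sim(1,0,1)$ and $v_{[0,1,1]}\sim(0,1,1)$. Define the value of each unknown $\xi$ by $v_{[1,\xi,0]}\sim(1,\xi,0)$. The first row of the table forces $v_{[1,\xi,1]}\sim(1,\xi,1)$ and then $v_{[0,\xi,1]}\sim(0,\xi,1)$. The second forces $v_{[1,\xi,\xi]}\sim(1,\xi,\xi)$ and then $v_{[1,0,\xi]}\sim(1,0,\xi)$.

In the third row, the columns $f_1$ and $f_2$ force $v_e\sim(1,\xi\eta,\eta)$, and the column $f_3$ gives $\zeta=\xi\eta$. The sheet of an additive equation gives $(1,\zeta,1)=p(1,\xi,0)+q(0,\eta,1)$. Hence $p=q=1$ and $\zeta=\xi+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dioph}]
Replace each variable of $f$ by a difference of two positive unknowns, convert $f=0$ into a finite system $\mathcal S$, and let $\mathcal C_f=\mathcal C(\mathcal S)$. Now apply Lemma \ref{l:staudt} and Theorem \ref{t:conf}.
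\end{proof}

For example, the space attached to $\xi^2-2$ fails to be a type I spectrum because $\sqrt2$ is irrational. Any algorithm that recognised type I spectra, or subhomogeneous spectra, among the spaces of finite configurations would decide Hilbert's tenth problem over $\QQ$.

\section{The Complexity of Type I Spectra}\label{s:complex}

Solvability of a countable system is an analytic condition. To go beyond it we bring in Proposition \ref{p:generic}, and obtain our principal result.

\begin{theorem}\label{t:main}
Let $M\subset2^\NN$ be a $\Sig$ set. There are a space $Y$ and pairwise disjoint open sets $G_{n,i}\subset Y$, for $n\in\NN$ and $i\in\{0,1\}$, such that the closed subspaces
\[
Y_\alpha=Y\setminus\bigcup_nG_{n,1-\alpha(n)},\qquad\alpha\in2^\NN,
\]
have the following properties.
\begin{enumerate}
\item[{\rm(i)}] $Y$ and each $Y_\alpha$ are primitive ideal spaces of separable nuclear C$^*$-algebras. They are $T_1$ and almost Hausdorff, and each is a union of four locally closed metrisable sets of dimension at most one.
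\item[{\rm(ii)}] If $\alpha\in M$, then $Y_\alpha$ is the spectrum of a separable liminal C$^*$-algebra.
\item[{\rm(iii)}] If $\alpha\notin M$, then $Y_\alpha$ is not a type I spectrum.
\end{enumerate}
\end{theorem}

We shall enlarge the apex by a Cantor set with a dense set of doubled points, and let the unknowns of a system control the multiplicities there. Liminal algebras with a dense set of non-separated points go back to Dixmier \cite{Dixmier61}. The link between the type I property of an \emph{algebra} and well-foundedness appears in work of Kechris \cite{Kechris98}.

Let $S=\NN^{<\NN}$, and write $sk$ for $s\in S$ followed by $k\in\NN$. Let $C=S\cup\NN^\NN$, and let $C_s$ be the set of elements of $C$ that extend $s$, including $s$ itself. Adjoin a new point $s'$ for each $s\in S$. Give $C^+=C\cup\{s':s\in S\}$ the topology with base
\[
C_{s,n}=\{s\}\cup\bigcup_{k\ge n}C_{sk},\qquad C'_{s,n}=\{s'\}\cup\bigcup_{k\ge n}C_{sk}\qquad(s\in S,\ n\in\NN).
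\]
The open subspace $C$ is homeomorphic to $2^\NN$ via $u\mapsto0^{u_0}10^{u_1}1\cdots$, where finite words are padded with zeros. Its complement is discrete.

Let $\mu=(\mu_{sk})$ be a family of positive integers. Put $d_\emptyset=1$ and $d_{sk}=\mu_{sk}d_s+1$, and define
\[
\theta_{sk}:M_{d_s}\oplus\CC\to M_{d_{sk}},\qquad\theta_{sk}(a,z)=\operatorname{diag}(a,\dots,a,z).
\]
For a finite nonempty subtree $F\subset S$, let $D^F$ be the algebra of families $\lambda(s)\in M_{d_s}$, $\lambda(s')\in\CC$ $(s\in S)$ such that
\[
\lambda(sk)=\theta_{sk}(\lambda(s),\lambda(s'))\quad\text{and}\quad\lambda((sk)')=0\qquad\text{whenever }sk\notin F .
\]
Thus $D^F\cong\bigoplus_{s\in F}(M_{d_s}\oplus\CC)$. Let $D_\mu$ be the AF algebra obtained by closing $\bigcup_FD^F$ in the supremum norm. By approximation, every $\lambda\in D_\mu$ satisfies
\begin{equation}\label{e:null}
\|\lambda(sk)-\theta_{sk}(\lambda(s),\lambda(s'))\|\to0\quad\text{as $sk$ leaves the finite subsets of $S$.}
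\end{equation}

\begin{lemma}\label{l:tree}
The primitive ideal space of $D_\mu$ is $C^+$, and the quotient maps at $s$ and $s'$ are the evaluations. If every $u\in\NN^\NN$ satisfies $\mu_{u|j}=1$ for all large $j$, then $D_\mu$ is liminal.
\end{lemma}

\begin{proof}
For $u\in\NN^\NN$, let $D_\mu(u)$ be the inductive limit of the algebras $M_{d_{u|j}}$ under the maps $a\mapsto\theta_{u|(j+1)}(a,0)$. It is simple, and it is the algebra of compact operators if $\mu_{u|j}=1$ eventually. For $\lambda\in D^F$, the sequence $\lambda(u|j)$ is eventually constant in this limit. This defines an evaluation $\lambda\mapsto\lambda(u)$ of $D_\mu$ onto $D_\mu(u)$.

Let $\lambda\in D^F$. If $u\in\NN^\NN$ and $j$ is large, then $\|\lambda(\cdot)\|$ is constant on $C_{u|j}$, and $\lambda$ vanishes at the primed copies of the points of this set. If $s\in S$ and $n$ is large, then $\|\lambda(\cdot)\|=\max(\|\lambda(s)\|,|\lambda(s')|)$ on $C_{s,n}\setminus\{s\}$, and again $\lambda$ vanishes at the primed copies of these points. In particular, norm functions are lower semicontinuous on $C^+$.

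Multiplication by the characteristic function $\chi_V$ of a clopen set $V\subset C$, with $\chi_V(s')=\chi_V(s)$, preserves $\bigcup_FD^F$. It therefore defines a central projection in $M(D_\mu)$. For an irreducible representation $\pi$, the sets $V$ with $\pi(\chi_V)=1$ are the clopen neighbourhoods of some $u\in C$, and $\|\pi(\lambda)\|\le\|\chi_V\lambda\|$ for each of them. By the preceding paragraph, $\pi$ factors through evaluation at $u$ if $u$ is infinite, and through evaluation at $s$ or $s'$ if $u=s\in S$.

Finally, let $F$ consist of $s$, its initial segments, and the $sk$ with $k<n$. The units of the two summands of $D^F$ indexed by $s$ have cozero sets $C_{s,n}$ and $C'_{s,n}$. So the evaluations have distinct kernels and the topologies agree.
\end{proof}

Now let $\mathcal S$ be a system with a distinguished unknown $\zeta_{sk}$ for each $sk$. We extend $\mathcal C(\mathcal S)$ to a configuration $\mathcal C^+(\mathcal S)$ with apex $L=\{1,2,3\}\sqcup C^+$ by adding:
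\begin{itemize}
\item for each $s$, rays $f_s$ and $g_s$ with supports $\{1,s'\}$ and $\{2,s\}$;
\item for each $sk$, a ray $e_{sk}$ with support $\{s,s'\}$;
\item for each $sk$, a sheet with sides $\{f_s,g_s\}$ and $\{[1,\zeta_{sk},0],e_{sk}\}$.
\end{itemize}
Normalise a realisation as in Lemma \ref{l:staudt}, and write $v_{f_s}\sim\delta_1+\kappa'_s\delta_{s'}$ and $v_{g_s}\sim\delta_2+\kappa_s\delta_s$. The new sheet then says precisely that
\begin{equation}\label{e:tie}
v_{e_{sk}}\sim\kappa_s\,\zeta_{sk}\,\delta_s+\kappa'_s\,\delta_{s'} .
\end{equation}
Note that the positive numbers $\kappa_s$ and $\kappa_s'$ do not depend on $k$.

Form $X=X(\mathcal C^+(\mathcal S))$ with $R=\{1/n:n\ge1\}$. Let $Y(\mathcal S)$ be the quotient space in which the tip $\tau_{sk}$ of $e_{sk}$ is identified with the apex point $sk$, for every $sk$. A diagram over $D=\CC^3\oplus D_\mu$ is called \emph{adapted} if $B_{e_{sk}}=M_{d_{sk}}$ and $\phi_{e_{sk}}=\theta_{sk}$ for every $sk$.

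\begin{lemma}\label{l:glue}
Let $A$ be the algebra of an adapted diagram. Then
\[
A'=\{a\in A:a(\tau_{sk})=a(sk)\text{ for every }sk\}
\]
is separable and nuclear, $\Prim A'=Y(\mathcal S)$, and the primitive quotients are the algebras $D(l)$ and $B_c$. Moreover, $L$ is a closed subspace of $Y(\mathcal S)$, and {\rm(P1)--(P3)} hold in $Y(\mathcal S)$.
\end{lemma}

\begin{proof}
The set $X_0=L\cup\{\tau_{sk}:s\in S,\ k\in\NN\}$ is closed in $X$, and the ideal $J=A_{X\setminus X_0}$ is the kernel of the map $A'\to D$. We claim that this map is onto. Given $\lambda\in D$, start with the field equal to $\phi_e(\lambda)$ on each ray. On $e_{sk}$, add to it
\[
(r/\rho_{e_{sk}})\big(\lambda(sk)-\theta_{sk}(\lambda(s),\lambda(s'))\big).
\]
By \eqref{e:null}, condition (A3) still holds, and \eqref{e:interp} gives an element of $A'$ over $\lambda$.

Thus $A'$ is an extension of $D$ by $J$. It is separable and nuclear, and evaluation identifies $\Prim A'$ with $Y(\mathcal S)$ as a set. Its cozero sets pull back to open subsets of $X$, so they are open in the quotient topology.

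Conversely, let $G\subset X$ be open and saturated. A point of $G\setminus X_0$ lies in the cozero set of an element of $J\cap A_G$. Every other point of $G$ is identified with some $l\in G\cap L$. Choose $\lambda\in D_{G\cap L}$ with $\lambda(l)\ne0$, and lift it to $a\in A'$. Since $G$ is saturated, $a$ vanishes on $X_0\setminus G$, so $a\in A_G+J$. Subtracting an element of $J$ gives an element of $A'\cap A_G$ that is nonzero at $l$. Hence the topologies agree.

It follows that $L=\Prim(A'/J)$ is a closed subspace. Since $A'\subset A$, properties (P1)--(P3) follow from Lemma \ref{l:fell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Choose a tree $T$ as in \eqref{e:normal}. Fix a map $\ell:\NN\to\NN$ that takes every value infinitely often, and apply it to sequences coordinatewise.

We first define a system $\mathcal S_0$. It has unknowns $\xi_n,\eta_n$ with $\xi_n^2+2=3\xi_n$ and $\eta_n^2+2=3\eta_n$. Their values lie in $\{1,2\}$, and so encode sequences $\alpha=(\xi_n-1)_n$ and $\beta=(\eta_n-1)_n$ in $2^\NN$. It also has unknowns $\zeta_{sk}$, subject to
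\begin{equation}\label{e:zeta}
\zeta_{sk}=\begin{cases}k+1&\text{if }\ell(s)\in T(\alpha,\beta),\\ 1&\text{otherwise.}\end{cases}
\end{equation}
The right side is an integer-valued function of finitely many bits, and hence an integer polynomial in the $\xi_n$ and $\eta_n$. Convert all these equations into a system as in Section \ref{s:dioph}, including unknowns $\iota,\iota'$ with $\iota\iota=\iota$ and $\iota+\iota=\iota'$. Every pair $(\alpha,\beta)$ arises from a solution of $\mathcal S_0$.

Let $\mathcal S$ be $\mathcal S_0$ together with all the equations
\[
E_{n,0}:\ \xi_n+\iota=\iota',\qquad E_{n,1}:\ \iota+\iota=\xi_n .
\]
Let $Y=Y(\mathcal S)$, and let $G_{n,i}$ be the sheet of $E_{n,i}$, which is open in $Y$. For $\alpha\in2^\NN$, let $\mathcal S_\alpha$ consist of $\mathcal S_0$ and the equations $E_{n,\alpha(n)}$. Its solutions are those solutions of $\mathcal S_0$ that encode the given $\alpha$.

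\medskip\noindent(i) Take every $\mu_{sk}=1$. Lemma \ref{l:diagram} provides an adapted diagram with $\mathcal O_2$ on the sheets. By Lemma \ref{l:glue}, $Y$ is $T_1$ and is the primitive ideal space of a separable nuclear algebra $A'$. By \eqref{e:interp}, restriction of fields maps $A'$ onto the corresponding algebra for $\mathcal S_\alpha$. So the closed subspace $Y_\alpha$ is $Y(\mathcal S_\alpha)$, formed with the same numbers $\rho_c$.

The four pieces are the sheets, the rays without the identified tips, the set $C\cup\{1,2,3\}$, and the set of primed points. The first two are topological sums of intervals, and the last two are metrisable and zero-dimensional. Each piece is open in the complement of the preceding ones, so the spaces are almost Hausdorff.

\medskip\noindent(ii) Let $\alpha\in M$, and choose $\beta$ such that $T(\alpha,\beta)$ has no infinite branch. Take the corresponding solution of $\mathcal S_\alpha$, and put $\mu_{sk}=\zeta_{sk}$. For each $u\in\NN^\NN$, the sequence $\ell(u|j)$ lies outside $T(\alpha,\beta)$ for all large $j$. Hence $\mu_{u|j}=1$ eventually, and $D_\mu$ is liminal by Lemma \ref{l:tree}.

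Lemma \ref{l:staudt} and \eqref{e:tie}, with $\kappa_s=\kappa'_s=1$, give a realisation of $\mathcal C^+(\mathcal S_\alpha)$. In it, $v_{e_{sk}}=\mu_{sk}\delta_s+\delta_{s'}$ is the multiplicity vector of $\theta_{sk}$. Scale the other vectors to be integral. Lemma \ref{l:diagram} then gives an adapted diagram of matrix algebras. By Lemma \ref{l:glue}, the resulting algebra is separable and liminal, with spectrum $Y_\alpha$.

\medskip\noindent(iii) Suppose that $Y_\alpha=\hat B$ with $B$ of type I, and hence liminal. We show that $\alpha\in M$. Apply Proposition \ref{p:extract} to the quotient map $X(\mathcal C^+(\mathcal S_\alpha))\to Y_\alpha$. It gives a realisation $(v_e)$, and Lemma \ref{l:staudt} gives a solution of $\mathcal S_\alpha$ satisfying \eqref{e:tie}. Let $\beta$ be the sequence encoded by this solution. It suffices to prove that $T(\alpha,\beta)$ has no infinite branch.

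Assume that $\gamma$ is such a branch, and let
\[
P=\{s\in S:\ell(s)\text{ is an initial segment of }\gamma\}.
\]
Let $K$ be the closure of $P$ in $C$. It is compact and metrisable. It is also locally closed in $Y_\alpha$, because $C$ is open in the closed subspace $L$. Let $W\subset K$ be given by Proposition \ref{p:generic}, and choose $s\in P\cap W$.

By the choice of $\ell$, there are $k_n\to\infty$ with $sk_n\in P$. The point $sk_n$ is the tip of $e_{sk_n}$, and $\rho_{e_{sk_n}}\to0$. So (P3) gives $sk_n\pto\{s,s'\}$. Let $m_n(s)$ and $m_n(s')$ be the multiplicities of this sequence. Since $s\in W$,
\begin{equation}\label{e:one}
m_n(s)=1\qquad\text{for large }n .
\end{equation}

On the other hand, fix a frame at $\{s,s'\}$. It is regular on the whole ray $e_{sk_n}$ for large $n$. Otherwise we could choose non-regular points on infinitely many of these rays, and by (P3) they would converge properly to $\{s,s'\}$, which is impossible. For large $n$, the rank vector of the frame at $sk_n$ is $(m_n(s),m_n(s'))$, and by Proposition \ref{p:extract} it is a positive multiple of $v_{e_{sk_n}}$. As $\ell(s)\in T(\alpha,\beta)$, equations \eqref{e:tie} and \eqref{e:zeta} give
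\[
m_n(s)\ \ge\ \frac{m_n(s)}{m_n(s')}\ =\ \frac{\kappa_s}{\kappa'_s}\,(k_n+1)\ \longrightarrow\ \infty .
\]
This contradicts \eqref{e:one}.
\end{proof}

The closed subsets of the primitive ideal space $Y$ of a separable C$^*$-algebra form a standard Borel space $\mathcal F(Y)$. Its Borel structure is that of Fell's compact metrisable topology \cite{Fell62}, and is generated by the sets $\{Z:Z\cap U\ne\emptyset\}$ with $U$ open.

\begin{corollary}\label{c:nochar}
There is a second countable, locally compact, almost Hausdorff $T_1$ space $Y$ for which $\{Z\in\mathcal F(Y):Z\text{ is a type I spectrum}\}$ is not $\Pii$. In particular, this set is not a Boolean combination of analytic sets. The same holds for spectra of separable type I algebras and for spectra of separable liminal algebras.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} to a $\Sig$ set $M$ that is not $\Pii$. Whether a given point of $Y$ belongs to $Y_\alpha$ depends on at most one coordinate of $\alpha$. Hence $\{\alpha:Y_\alpha\cap U\ne\emptyset\}$ is open for every $U$, and $\alpha\mapsto Y_\alpha$ is Borel. The inverse image of each of the three sets is $M$, and the class $\Pii$ is closed under Borel inverse images.
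\end{proof}

We end with an informal comment on the scope of this result. A criterion that quantifies only over the members of a countable base is Borel. One that imposes a Borel condition on every closed subset is coanalytic. One that asks for an auxiliary countable or separable object subject to Borel conditions is analytic. Corollary \ref{c:nochar} excludes all of these, alone or in combination. It cannot exclude a criterion of $\Sig$ form, because the defining statement already has that form: it asks for a separable algebra and a homeomorphism, subject to the coanalytic condition of being type I \cite{Kechris98}. In this sense, the spectra of separable type I C$^*$-algebras have no description of lower logical complexity than their definition.

\end{document}
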